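\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Bh}{\boldsymbol{h}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BR}{\boldsymbol{R}}
\newcommand{\Bp}{\boldsymbol{\varphi}}
\newcommand{\bBU}{\bar{\boldsymbol{U}}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large axisymmetric steady flows in a pipe]
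{A short proof of existence and decay of large axisymmetric solutions for the steady Navier--Stokes system in a pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of two theorems of Wang and Xie on steady axisymmetric flows in a pipe with large flux $\Phi$: existence and uniqueness near the Hagen--Poiseuille flow under a large external force, and exponential convergence at far fields. The earlier proof rests on a flux-independent estimate for the linearized problem, obtained by boundary layer analysis. Here the estimate that is needed is derived from one energy identity, Hardy's inequality and the $H^2$ estimate for the Stokes system. The nonlinear problem then becomes a single contraction. The admissible size of the force and the radius of uniqueness both increase from order $\Phi^{1/96}$ to order $\Phi^{1/2}$.
\end{abstract}

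\maketitle

\section{Introduction and Main Results}

Leray's problem asks for a steady viscous flow through an infinite nozzle that carries a prescribed flux and approaches Poiseuille flows at the ends. Amick \cite{Amick} solved it for small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, but identified their limits only when the flux is small; see also \cite{HW,Galdi}. For large flux one is led to ask how well the Poiseuille flow in a straight cylinder withstands perturbations.

Let $B\subset\R^2$ be the unit disk and $\Omega=B\times\R$, with cylindrical coordinates $(r,\theta,z)$. We study the system
\begin{equation}\label{NS}
(\Bu\cdot\nabla)\Bu-\Delta\Bu+\nabla p=\BF,\qquad \dv\Bu=0\qquad\text{in }\Omega,
\end{equation}
under the conditions
\begin{equation}\label{BC}
\Bu=0\ \text{ on }\partial\Omega,\qquad \int_B u^z\,dS=\Phi .
\end{equation}
After a reflection in $z$ we may assume $\Phi\ge0$. A field is axisymmetric if its components $u^r,u^\theta,u^z$ do not depend on $\theta$; swirl is allowed. For $\BF=0$ the problem is solved by the Hagen--Poiseuille flow
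\[
\bBU=\bar U(r)\Be_z,\qquad \bar U=\frac{2\Phi}{\pi}\rho,\qquad \rho=1-r^2 .
\]

Wang and Xie \cite{WX1} proved that the axisymmetric linearization at $\bBU$ has an inverse from $L^2$ to $H^{5/3}$ whose norm is bounded independently of $\Phi$. Their proof distinguishes several ranges of flux and frequency. In the hardest range it splits the stream function into a solution with slip boundary conditions and three boundary layer corrections. In \cite{WX2} they combined that theorem with four further linear estimates to treat forces of size $\Phi^{1/96}$, and they proved exponential convergence at far fields.

Later work includes Navier boundary conditions \cite{WX3} and periodic strips \cite{SWX1}. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} inverted the linearization in a plane channel for every flux, with constants that depend on the flux. Sha, Wang and Xie \cite{SWX2} showed that a bounded smooth axisymmetric flow in the pipe with $\BF=0$ and $u^z\ge0$ must be $\bBU$.

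The purpose of this paper is to prove the theorems of \cite{WX2} directly, without the linear theory of \cite{WX1}. The existence theorem comes out in a stronger form.

\begin{theorem}\label{thm1}
There are absolute constants $\epsilon_0,C_0>0$ with the following property. Let $\Phi\ge0$, and let $\BF\in L^2(\Omega)$ be axisymmetric with
\[
\|\BF\|_{L^2(\Omega)}\le\epsilon_0(1+\Phi)^{\frac12}.
\]
Then \eqref{NS}--\eqref{BC} has an axisymmetric solution $\Bu$ such that
\begin{equation}\label{est}
\begin{aligned}
\|\Bu-\bBU\|_{H^{8/5}(\Omega)}&\le C_0\|\BF\|_{L^2(\Omega)},\\
\|\Bu-\bBU\|_{H^{2}(\Omega)}&\le C_0(1+\Phi)^{\frac14}\|\BF\|_{L^2(\Omega)},\\
\|u^r\|_{L^2(\Omega)}+\|\partial_z\Bu\|_{L^2(\Omega)}&\le C_0(1+\Phi)^{-\frac12}\|\BF\|_{L^2(\Omega)}.
\end{aligned}
\end{equation}
It is the only axisymmetric solution with
\begin{equation}\label{class}
\|\Bu-\bBU\|_{H^{19/12}(\Omega)}\le C_0\epsilon_0(1+\Phi)^{\frac12}.
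\end{equation}
\end{theorem}

Since $\frac85>\frac{19}{12}$, this contains the main theorem of \cite{WX2}.

\begin{cor}[{\cite[Theorem 1.1]{WX2}}]\label{cor}
There is $\Phi_0\ge1$ such that, for $\Phi\ge\Phi_0$ and axisymmetric $\BF$ with $\|\BF\|_{L^2(\Omega)}\le\Phi^{1/96}$, exactly one axisymmetric solution of \eqref{NS}--\eqref{BC} satisfies
\[
\|\Bu-\bBU\|_{H^{19/12}(\Omega)}\le C_0\Phi^{\frac1{96}}\qquad\text{and}\qquad\|u^r\|_{L^2(\Omega)}\le\Phi^{-\frac{15}{32}}.
\]
For this solution $\|\Bu-\bBU\|_{H^2(\Omega)}\le C\Phi^{7/24}$, with an absolute constant $C$.
\end{cor}

\begin{remark}
The uniqueness class \eqref{class} places no separate condition on $u^r$. We do not claim that the exponent $\frac12$ is optimal.
\end{remark}

The second result is \cite[Theorem 1.2]{WX2}, without the hypothesis $\BF\in H^1(\Omega)$.

\begin{theorem}\label{thm2}
For each $\Phi\ge0$ there is $\alpha_0>0$, depending only on $\Phi$, with the following property. Let $0<\alpha<\alpha_0$, let $\BF$ be axisymmetric with $e^{\alpha|z|}\BF\in L^2(\Omega)$, and let $\Bu$ be an axisymmetric solution of \eqref{NS}--\eqref{BC} with $\Bu-\bBU\in H^2(\Omega)$. Then
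\[
\|e^{\alpha z}(\Bu-\bBU)\|_{H^2(\Omega\cap\{z>0\})}+\|e^{-\alpha z}(\Bu-\bBU)\|_{H^2(\Omega\cap\{z<0\})}<\infty .
\]
\end{theorem}

Two remarks describe the method and its sources.

\begin{remark}
There are two simplifications. First, at each axial frequency $\xi$ the number $A=\Phi|\xi|\,\|\hat\Bv\|_{L^2(B)}$ controls the solution $\Bv$ of the linearized problem. For a force of norm one and $A\ge1$, the $H^2$ norm is at most $CA^{1/2}$ and the $H^1$ norm is at most $CA^{-3/4}$. The $H^{8/5}$ norm is therefore bounded, and no boundary layer has to be constructed. Second, the whole derivative $\partial_z\Bv$ gains a factor $\Phi^{-1/2}$, and modulo a gradient every term of $(\Bv\cdot\nabla)\Bv$ has a factor controlled by $\partial_z\Bv$. Thus all three components of the velocity are estimated together.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The energy identity, the cancellation in its imaginary part, and its use with a weighted Hardy inequality come from \cite[Section 2]{WX1}. Lemma \ref{lemA1} is a form of an inequality used in \cite{GHM,WX1,WX2}. The ideas that large flux makes axial derivatives and the effect of radial forces small, and that a solution is small at far fields, are those of \cite{WX2}. Stokes estimates for the passage from $H^1$ to $H^2$, and a logarithmic bound like \eqref{log}, also appear in \cite{GGKRS}. The recursion in Section \ref{sec5} is the hole-filling argument of Widman \cite{Widman}, close in spirit to the decay estimates of \cite{HW,LS}.
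\end{remark}

Section \ref{sec2} sets up the linearized problem, and Section \ref{sec3} solves it with uniform estimates. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}. Three elementary inequalities are proved in the appendix.

\section{Formulation of the linearized problem}\label{sec2}

Until Section \ref{sec5}, $C$ denotes an absolute constant. The space $H^s(\Omega)$ carries the norm of restrictions from $H^s(\R^3)$. For integer $s$ we use the equivalent usual norm when convenient. Put
\[
V=\{\Bv\in H^1_0(\Omega):\dv\Bv=0\},\qquad X=\{\Bv\in V\cap H^2(\Omega):\Bv\text{ is axisymmetric}\},
\]
with the $H^2$ norm on $X$. Let $Y$ be the space of axisymmetric fields in $L^2(\Omega)$.

The flux of a field in $V$ is constant and square integrable in $z$, so it is zero. Together with the divergence theorem on disks, this gives for $\Bv\in X$
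\begin{equation}\label{div}
rv^r(r,z)=-\int_0^r\partial_zv^z(s,z)\,s\,ds,\qquad \int_0^1v^z(s,z)\,s\,ds=0 .
\end{equation}

The only result from fluid mechanics that we quote is the classical theory of the Stokes system in a cylinder, which does not involve $\Phi$. See \cite[Section VI.1, in particular Lemma VI.1.2]{Galdi} and \cite[Theorem III.2.1.1]{Sohr}.

\begin{pro}\label{stokes}
Smooth, compactly supported, divergence free fields are dense in $V$. For $\Bf\in L^2(\Omega)$, let $S\Bf$ be the unique $\Bv\in V$ with
\begin{equation}\label{weak}
\int_\Omega\nabla\Bv:\nabla\Bp=\int_\Omega\Bf\cdot\Bp\qquad\text{for all }\Bp\in V.
\end{equation}
Then $\|S\Bf\|_{H^2(\Omega)}\le C\|\Bf\|_{L^2(\Omega)}$, and $-\Delta S\Bf+\nabla P=\Bf$ for some $P$ with $\nabla P\in L^2(\Omega)$.
\end{pro}

By density, $S$ annihilates every gradient in $L^2(\Omega)$. By uniqueness, $S$ commutes with rotations about the axis, so it maps $Y$ into $X$. Define $K$, which is independent of $\Phi$, by
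\[
\Phi K\Bv=\bar U\partial_z\Bv+\bar U'v^r\Be_z=(\bBU\cdot\nabla)\Bv+(\Bv\cdot\nabla)\bBU .
\]
The linearized problem for $\Bv\in X$ and $\BG\in Y$ is
\begin{equation}\label{lin}
-\Delta\Bv+\Phi K\Bv+\nabla P=\BG,\qquad\text{that is,}\qquad \Bv=S(\BG-\Phi K\Bv).
\end{equation}

Let $\Bv=\Bu-\bBU\in H^{19/12}(\Omega)$ be axisymmetric. Since $H^{19/12}\subset L^\infty$, we have $(\Bv\cdot\nabla)\Bv\in Y$. By Proposition \ref{stokes}, $\Bu$ is therefore a weak solution of \eqref{NS}--\eqref{BC} if and only if $\Bv$ belongs to $X$ and solves \eqref{lin} with $\BG=\BF-(\Bv\cdot\nabla)\Bv$.

\section{Uniform estimates for solutions of the linearized problem}\label{sec3}

\begin{pro}\label{linear}
For each $\Phi\ge0$ and $\BG\in Y$, problem \eqref{lin} has a unique solution $\Bv=T\BG\in X$. With an absolute constant $C_1$,
\begin{equation}\label{linest}
\|\Bv\|_{H^{8/5}(\Omega)}+(1+\Phi)^{-\frac14}\|\Bv\|_{H^2(\Omega)}+(1+\Phi)^{\frac12}\|\partial_z\Bv\|_{L^2(\Omega)}\le C_1\|\BG\|_{L^2(\Omega)}.
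\end{equation}
\end{pro}

\begin{proof}
Steps 1--3 prove \eqref{linest} for any solution $\Bv\in X$. The case $\Phi=0$ is Proposition \ref{stokes}, so let $\Phi>0$. A hat denotes the unitary Fourier transform in $z$. In this proof $\|\cdot\|$ is the norm of $L^2(B)$, and for functions on $B$ we write
\begin{equation}\label{norm}
\|w\|_{k,\xi}^2=\sum_{j=0}^k(1+\xi^2)^{k-j}\|\nabla^jw\|^2 .
\end{equation}

\smallskip
\emph{Step 1. Reduction to one frequency.}
Put $\Bf=\BG-\Phi K\Bv$, so that $\Bv=S\Bf$. For a measurable set $J\subset\R$, let $\Pi_J$ be the Fourier multiplier in $z$ with symbol $\mathbf 1_J$. It is an orthogonal projection in $L^2$, commutes with derivatives, and preserves the complexification of $V$. Hence $\Pi_J\Bv=S\Pi_J\Bf$. Apply the Stokes estimate to this equation, and test \eqref{weak} with the complex conjugate of $\Pi_J\Bv$. Since $J$ is arbitrary, for almost every $\xi$ the field $\Bw=\hat\Bv(\cdot,\xi)\in H^2(B)\cap H^1_0(B)$ satisfies
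\begin{equation}\label{freq}
\|\Bw\|_{2,\xi}\le C\|\hat\Bf\|,\qquad
\|\nabla\Bw\|^2+\xi^2\|\Bw\|^2=\int_B\hat\Bf\cdot\overline{\Bw}\,dS,
\end{equation}
where $\hat\Bf=\hat\BG-i\xi\bar U\Bw-\bar U'w^r\Be_z$. Fix such a $\xi\neq0$ and set
\[
\lambda=\Phi|\xi|,\quad N=\|\Bw\|,\quad W=\|\rho^{\frac12}\Bw\|,\quad D=\|\Bw\|_{1,\xi},\quad E=\|\Bw\|_{2,\xi}.
\]

Let $\phi(r)=\int_0^rw^z(s)\,s\,ds$. By \eqref{div} and $\bar U'=-4\Phi r/\pi$, we have $\phi(0)=\phi(1)=0$ and $\bar U'w^r=\frac{4i}{\pi}\Phi\xi\phi$. Consequently
\[
\int_B\bar U'w^r\,\overline{w^z}\,dS=8i\Phi\xi\int_0^1\phi\,\overline{\phi'}\,dr
\]
is real, because $2\operatorname{Re}(\phi\overline{\phi'})=(|\phi|^2)'$. The imaginary part of the identity in \eqref{freq} therefore gives $\frac2\pi\lambda W^2\le\|\hat\BG\|N$. In particular $\Bw=0$ if $\hat\BG(\cdot,\xi)=0$. By homogeneity we may thus normalize $\|\hat\BG(\cdot,\xi)\|=1$. Taking also the real part and using Poincar\'e's inequality, we obtain
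\begin{equation}\label{energy}
\lambda W^2\le CN,\qquad D^2\le C(N+I),\qquad\text{where } I=\int_B|\bar U'w^r|\,|w^z|\,dS .
\end{equation}

\smallskip
\emph{Step 2. Inequalities in terms of $A=\lambda N$.}
The Cauchy--Schwarz inequality gives
\[
|\phi(r)|^2\le W^2\int_0^r\frac{s\,ds}{1-s^2}\le W^2|\log\rho(r)| .
\]
Since $\rho^{-1/2}\log\rho$ is integrable on $B$, it follows that
\begin{equation}\label{log}
\|\rho^{-\frac14}\bar U'w^r\|\le C\lambda W .
\end{equation}
As $\rho\le1$, this shows $\|\hat\Bf\|\le1+C\lambda W$. By \eqref{energy}, $(\lambda W)^2\le CA$, so \eqref{freq} yields
\begin{equation}\label{E}
E^2\le C(1+A).
\end{equation}
Lemma \ref{lemA1} and \eqref{energy} give $\lambda N^3\le C\lambda W^2D\le CND$, that is,
\begin{equation}\label{AN}
AN\le CD .
\end{equation}
We estimate $I$ in two ways. Directly, $I\le C\Phi N^2$. On the other hand, by \eqref{log}, the inequality $\|\rho^{1/4}\Bw\|^2\le WN$, and \eqref{energy},
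\[
I\le C\lambda W^{\frac32}N^{\frac12}=C(\lambda W^2)^{\frac34}(AN)^{\frac14}\le CA^{\frac14}N .
\]
Hence
\begin{equation}\label{D}
D^2\le C(N+\Phi N^2)\qquad\text{and}\qquad D^2\le C(1+A^{\frac14})N .
\end{equation}

\smallskip
\emph{Step 3. The uniform estimates.}
Multiply the first inequality in \eqref{D} by $|\xi|$. Since $|\xi|N\le D$, \eqref{AN} gives
\[
|\xi|D^2\le C(|\xi|N+AN)\le CD .
\]
So $|\xi|D\le C$, and $A^2=\lambda AN\le C\Phi|\xi|D\le C\Phi$. By the definition of $A$ and by \eqref{E},
\begin{equation}\label{first}
\Phi^{\frac12}|\xi|N\le C,\qquad E\le C(1+\Phi)^{\frac14}.
\end{equation}

If $A\le1$, then $D\le E\le C$ by \eqref{E}. If $A\ge1$, the second inequality in \eqref{D} and \eqref{AN} give $D^2\le CA^{-3/4}D$. Thus $D\le CA^{-3/4}$, while $E\le CA^{1/2}$. In both cases
\begin{equation}\label{second}
D^2E^3\le C .
\end{equation}

Without the normalization, the right sides in \eqref{first} acquire the factor $\|\hat\BG(\cdot,\xi)\|$, and \eqref{second} becomes $D^{4/5}E^{6/5}\le C\|\hat\BG(\cdot,\xi)\|^2$. We square the first two inequalities and integrate all three in $\xi$. Plancherel's theorem and Lemma \ref{lemA3} then bound
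\[
\Phi^{\frac12}\|\partial_z\Bv\|_{L^2(\Omega)},\qquad(1+\Phi)^{-\frac14}\|\Bv\|_{H^2(\Omega)},\qquad\|\Bv\|_{H^{8/5}(\Omega)}
\]
by $C\|\BG\|_{L^2(\Omega)}$. The last norm also controls $\|\partial_z\Bv\|_{L^2(\Omega)}$, so \eqref{linest} follows.

\smallskip
\emph{Step 4. Existence and uniqueness.}
The operator $SK$ is bounded on $X$. Let $0\le t\le\Phi$, $\Bv\in X$ and $\Bh=\Bv+tSK\Bv$. Since $\Bh=S(-\Delta\Bh)$, the field $\Bv$ solves \eqref{lin} with flux $t$ and force $-\Delta\Bh$. Hence $\|\Bv\|_X\le C(1+\Phi)^{1/4}\|\Bh\|_X$ for all such $t$. By the method of continuity \cite[Theorem 5.2]{GT}, $\mathrm{Id}+\Phi SK$ is invertible on $X$, and $T=(\mathrm{Id}+\Phi SK)^{-1}S$.
\end{proof}

\begin{remark}
Using $\rho^{-\gamma}$ with $0<\gamma<\frac12$ in \eqref{log} gives $D\le CA^{-1/2-\gamma}$ for $A\ge1$, and so a uniform $H^s$ bound for every $s<\frac53$. The endpoint $s=\frac53$ of \cite{WX1} is not reached in this way, and it is not needed for the theorems above.
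\end{remark}

\section{Existence and uniqueness for the nonlinear problem}\label{sec4}

All norms in this section are taken over $\Omega$. The operators $\mathcal I$ and $\mathcal J$ of Lemma \ref{lemA2} act on each cross section.

\begin{lemma}\label{bilinear}
For $\Bv\in X$ one has $\|v^r\|_{L^2}\le\|\partial_z\Bv\|_{L^2}$. Moreover, there is a bilinear map $\mN:X\times X\to Y$ such that $(\Bv\cdot\nabla)\Bw-\mN(\Bv,\Bw)$ is a gradient and, with an absolute constant $C_2$,
\begin{equation}\label{N}
\|\mN(\Bv,\Bw)\|_{L^2}\le C_2\big(\|\partial_z\Bv\|_{L^2}\|\Bw\|_{H^{19/12}}+\|\Bv\|_{H^{19/12}}\|\partial_z\Bw\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{div}, $v^r/r=-\mathcal I(\partial_zv^z)$. Lemma \ref{lemA2} gives
\[
\|v^r\|_{L^2}\le\|v^r/r\|_{L^2}\le\|\partial_z\Bv\|_{L^2}.
\]
Since $\partial_rv^r=-v^r/r-\partial_zv^z$, we also have $\|v^r\|_{L^6}\le C\|v^r\|_{H^1}\le C\|\partial_z\Bv\|_{L^2}$.

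For axisymmetric fields,
\[
(\Bv\cdot\nabla)\Bw=v^r\partial_r\Bw+v^z\partial_z\Bw+\frac{v^\theta w^r}{r}\Be_\theta-\frac{v^\theta w^\theta}{r}\Be_r .
\]
Only the last term lacks a factor controlled by an axial derivative, and we move it into the pressure. Let
\[
Q=\mathcal J(v^\theta w^\theta)=\int_r^1(v^\theta w^\theta)(s,z)\,\frac{ds}{s}.
\]
Then $\partial_rQ=-v^\theta w^\theta/r$, which lies in $L^2$ because $|w^\theta|/r\le|\nabla\Bw|$. Also $\partial_zQ=\mathcal J\partial_z(v^\theta w^\theta)\in L^2$. Thus $Q\in H^1(\Omega)$, and $(\Bv\cdot\nabla)\Bw=\mN(\Bv,\Bw)+\nabla Q$ with
\[
\mN(\Bv,\Bw)=v^r\partial_r\Bw+v^z\partial_z\Bw+\frac{v^\theta w^r}{r}\Be_\theta-\partial_zQ\,\Be_z .
\]
By H\"older's inequality and Lemma \ref{lemA2},
\[
\begin{aligned}
\|\mN(\Bv,\Bw)\|_{L^2}\le{}&\|v^r\|_{L^6}\|\nabla\Bw\|_{L^3}+\|\Bv\|_{L^\infty}\big(\|\partial_z\Bw\|_{L^2}+\|w^r/r\|_{L^2}\big)\\
&+\|\partial_z(v^\theta w^\theta)\|_{L^2}.
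\end{aligned}
\]
The bounds on the radial components and the embedding $H^{19/12}\subset L^\infty\cap W^{1,3}$ now give \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\kappa=(1+\Phi)^{-1/2}$, $C_0=4C_1$ and $\epsilon_0=(16C_1^2C_2)^{-1}$. Since $T$ annihilates gradients, the equation for $\Bv=\Bu-\bBU\in X$ is
\begin{equation}\label{fix}
\Bv=T\big(\BF-\mN(\Bv,\Bv)\big).
\end{equation}

\smallskip
\emph{Step 1. Existence.}
By \eqref{linest} and \eqref{N}, for $\BG,\BG'\in Y$,
\[
\|\mN(T\BG,T\BG')\|_{L^2}\le\beta\|\BG\|_{L^2}\|\BG'\|_{L^2},\qquad\beta=2C_1^2C_2\kappa .
\]
The hypothesis on $\BF$ says that $\beta\|\BF\|_{L^2}\le\frac18$. Hence the map
\[
\BG\longmapsto\BF-\mN(T\BG,T\BG)
\]
sends the ball $\{\BG\in Y:\|\BG\|_{L^2}\le2\|\BF\|_{L^2}\}$ into itself, with Lipschitz constant at most $4\beta\|\BF\|_{L^2}\le\frac12$. Let $\BG_*$ be its unique fixed point in this ball. Then $\Bv=T\BG_*$ solves \eqref{fix}. The estimates \eqref{est} follow from \eqref{linest} and the first assertion of Lemma \ref{bilinear}, and they imply \eqref{class}.

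\smallskip
\emph{Step 2. Uniqueness.}
Let $\bBU+\Bv$ be any axisymmetric solution satisfying \eqref{class}. By Section \ref{sec2}, $\Bv\in X$, so $\Bv=T\BG$ with $\BG=\BF-\mN(\Bv,\Bv)\in Y$. By \eqref{N}, \eqref{class} and \eqref{linest},
\[
\|\mN(\Bv,\Bv)\|_{L^2}\le2C_2\cdot C_0\epsilon_0\kappa^{-1}\cdot C_1\kappa\|\BG\|_{L^2}=\tfrac12\|\BG\|_{L^2}.
\]
Therefore $\|\BG\|_{L^2}\le2\|\BF\|_{L^2}$. So $\BG$ is a fixed point in the ball of Step 1, and $\BG=\BG_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $\Phi_0\ge1$ so that $\Phi^{1/96}\le\epsilon_0\Phi^{1/2}$ and $C_0\le\Phi^{1/48}$ for $\Phi\ge\Phi_0$. Then Theorem \ref{thm1} applies, and \eqref{est} gives
\[
\|\Bu-\bBU\|_{H^{19/12}}\le C_0\Phi^{\frac1{96}},\qquad
\|u^r\|_{L^2}\le C_0\Phi^{-\frac{47}{96}}\le\Phi^{-\frac{15}{32}},
\]
and $\|\Bu-\bBU\|_{H^2}\le2C_0\Phi^{25/96}\le2C_0\Phi^{7/24}$. Any solution obeying the first of these bounds satisfies \eqref{class}, so it coincides with $\Bu$.
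\end{proof}

\section{Asymptotic behavior at far fields}\label{sec5}

In this section constants may depend on $\Phi$, but not on the solution, the force or the integer $k$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\Bv=\Bu-\bBU\in X$, $L=-\Delta+\Phi K$ and $\BG=\BF-(\Bv\cdot\nabla)\Bv$, so that $L\Bv+\nabla P=\BG$. The pressure $P$ is independent of $\theta$, since $\partial_\theta P$ is independent of $\theta$ and has mean zero on circles. For $k\ge0$ put
\[
\Omega_k=B\times(k,\infty),\quad\Sigma_k=B\times(k,k+1),\quad
y_k=\|\Bv\|_{H^2(\Omega_k)}^2,\quad f_k=\|\BF\|_{L^2(\Omega_k)}^2 .
\]

\emph{Step 1. A divergence free cutoff.}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and let $\eta(z)=\chi(z-k)$. Define
\[
\Bb=-(\mathcal Iv^z)\,r\Be_r=-\frac1r\Big(\int_0^rv^z(s,z)\,s\,ds\Big)\Be_r .
\]
Then $\dv\Bb=-v^z$, and $\Bb=0$ on $\partial\Omega$ by \eqref{div}. As $r\Be_r$ is a smooth field, Lemma \ref{lemA2} gives $\|\Bb\|_{H^2(\Sigma_k)}\le C\|\Bv\|_{H^2(\Sigma_k)}$. Hence $\tilde\Bv=\eta\Bv+\eta'\Bb$ belongs to $X$.

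Normalize $P$ to have mean zero on $\Sigma_k$. Then $\nabla(\eta P)\in L^2(\Omega)$ and
\[
L\tilde\Bv+\nabla(\eta P)=\eta\BG+\BR,\qquad
\BR=L(\eta'\Bb)-2\eta'\partial_z\Bv-\eta''\Bv+\eta'\bar U\Bv+\eta'P\Be_z .
\]
The field $\BR\in Y$ vanishes outside $\Sigma_k$. Poincar\'e's inequality for $P$ on $\Sigma_k$ and the equation $\nabla P=\BG-L\Bv$ give
\[
\|\BR\|_{L^2(\Omega)}^2\le C\big(\|\Bv\|_{H^2(\Sigma_k)}^2+\|\BG\|_{L^2(\Sigma_k)}^2\big).
\]
Here $\|\Bv\|_{H^2(\Sigma_k)}^2=y_k-y_{k+1}$. The embedding $H^2(\Omega_k)\subset L^\infty(\Omega_k)$ gives $\|\BG\|_{L^2(\Omega_k)}^2\le2f_k+Cy_k^2$. Since $\tilde\Bv=\Bv$ on $\Omega_{k+1}$, Proposition \ref{linear} yields
\begin{equation}\label{rec}
y_{k+1}\le\|\tilde\Bv\|_{H^2(\Omega)}^2\le\Lambda\big(y_k-y_{k+1}+y_k^2+f_k\big),
\end{equation}
where $\Lambda>0$ depends only on $\Phi$.

\smallskip
\emph{Step 2. Summation.}
Because $\Bv\in H^2(\Omega)$, there is $k_0$ with $\Lambda y_k\le\frac12$ for $k\ge k_0$. For these $k$, \eqref{rec} gives
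\[
y_{k+1}\le qy_k+f_k,\qquad q=\frac{\Lambda+1/2}{\Lambda+1}<1 .
\]
Set $\alpha_0=\frac12\log(1/q)$ and let $0<\alpha<\alpha_0$. Multiplying by $e^{2\alpha(k+1)}$ and summing, we find for every $n\ge k_0$
\[
(1-qe^{2\alpha})\sum_{k=k_0}^ne^{2\alpha k}y_k\le e^{2\alpha k_0}y_{k_0}+e^{2\alpha}\sum_{k\ge0}e^{2\alpha k}f_k .
\]
The last sum is at most $(1-e^{-2\alpha})^{-1}\|e^{\alpha|z|}\BF\|_{L^2(\Omega)}^2$, and $qe^{2\alpha}<1$. Therefore
\[
\|e^{\alpha z}\Bv\|_{H^2(\Omega_0)}^2\le C\sum_{k\ge0}e^{2\alpha k}y_k<\infty .
\]
The same argument with the cutoff $\chi(-z-k)$ and the domains $B\times(-\infty,-k)$ treats the other end. We take the smaller of the two values of $\alpha_0$.
\end{proof}

\appendix
\section{Three elementary inequalities}

Here $\|\cdot\|$ is the norm of $L^2(B)$, and $x'$ denotes a point of $B$.

\begin{lemma}\label{lemA1}
If $w\in H^1_0(B)$, then $\|w\|^3\le C\|\rho^{1/2}w\|^2\|\nabla w\|$.
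\end{lemma}

\begin{proof}
H\"older's inequality applied to $|w|^2=(\rho|w|^2)^{2/3}(|w|^2/\rho^2)^{1/3}$ gives $\|w\|^3\le\|\rho^{1/2}w\|^2\|w/\rho\|$. Since $\rho\ge\operatorname{dist}(\cdot,\partial B)$, Hardy's inequality gives $\|w/\rho\|\le C\|\nabla w\|$.
\end{proof}

\begin{lemma}\label{lemA2}
For $h\in L^2(B)$, extended by zero, let
\[
\mathcal Ih(x')=\int_0^1h(tx')\,t\,dt,\qquad\mathcal Jh(x')=\int_1^\infty h(tx')\,\frac{dt}{t}.
\]
Then $\|\mathcal Jh\|\le\|h\|$, and $\|\nabla^j\mathcal Ih\|\le\|\nabla^jh\|$ for $h\in H^j(B)$, $j\ge0$.
\end{lemma}

\begin{proof}
For $g\in L^2(B)$ extended by zero and $t>0$, one has $\|g(t\,\cdot)\|\le t^{-1}\|g\|$. By Minkowski's inequality the two constants are at most $\int_1^\infty t^{-2}\,dt$ and $\int_0^1t^j\,dt$.
\end{proof}

\begin{lemma}\label{lemA3}
With the norms \eqref{norm}, every $v\in H^2(\Omega)$ satisfies
\[
\|v\|_{H^{8/5}(\Omega)}^2\le C\int_\R\|\hat v(\cdot,\xi)\|_{1,\xi}^{4/5}\,\|\hat v(\cdot,\xi)\|_{2,\xi}^{6/5}\,d\xi .
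\]
\end{lemma}

\begin{proof}
Extend $v$ in each cross section by a fixed linear operator that is bounded from $H^j(B)$ to $H^j(\R^2)$ for $j=0,1,2$. Let $g(\zeta,\xi)$ be the Fourier transform of the extension in all three variables, and put
\[
m_s(\xi)=\int_{\R^2}(1+|\zeta|^2+\xi^2)^s|g(\zeta,\xi)|^2\,d\zeta .
\]
Then $m_k(\xi)\le C\|\hat v(\cdot,\xi)\|_{k,\xi}^2$ for $k=1,2$, and $m_{8/5}\le m_1^{2/5}m_2^{3/5}$ by H\"older's inequality. Integration in $\xi$ finishes the proof.
\end{proof}

\end{document}
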